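# A short proof of the quantization dimension formulas for positive and negative orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesseböhmer and Niemann described the quantization dimensions of a compactly supported probability measure for all orders $r>-\dim_\infty\nu$. We give a short, self-contained proof of their theorem. Positive and negative orders follow together from one elementary estimate: up to logarithmic factors, $n\mapsto n/e_{n,r}^{\,r}$ is the inverse of the function that counts the cubes of an adaptive dyadic partition. This estimate also turns two inequalities of the theorem into equalities, and so determines both the lower and the upper quantization dimension for every such $r\ne0$.

## 1. Known results and what is new

### Notation

Logarithms are to base 2. Rescaling the measure or changing the norm changes quantization errors by bounded factors. As in [KN1], we therefore let $\nu$ be a Borel probability measure on $(0,1]^d$, and we use the maximum norm. For $r\neq0$, the quantization error is
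$$
e_{n,r}=\inf_{A\subset\mathbb R^d,\ 1\le\#A\le n}\Big(\int \operatorname{dist}(y,A)^r\,d\nu(y)\Big)^{1/r}.
$$
For $r=0$ the power mean is replaced by the geometric mean. The quantization dimensions $\underline D_r$ and $\overline D_r$ are the lower and upper limits of $\log n/(-\log e_{n,r})$, a quotient read as $0$ when $e_{n,r}=0$. If they agree, $D_r$ denotes their common value. A uniform grid gives $e_{n,r}=O(n^{-1/d})$, so
$$
0\le \underline D_r\le\overline D_r\le d .
$$

Let $\mathcal D_k$, $k\ge0$, be the partition of $(0,1]^d$ into half-open dyadic cubes $Q$ of side $|Q|=2^{-k}$. We call $k$ the *level* of $Q$. All cubes below are dyadic. Put
$$
\dim_\infty\nu=\liminf_{k\to\infty}\frac{-\log\max_{Q\in\mathcal D_k}\nu(Q)}{k},\qquad 
\dim_H\nu=\inf\{\dim_HE:\nu(E)>0\}.
$$
For $r>-\dim_\infty\nu$, which includes every $r>0$, define
$$
w_r(Q)=\nu(Q)|Q|^r,\qquad J_r(Q)=\max_{Q'\subset Q}w_r(Q').
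$$
Three kinds of exponents are attached to $J_r$.

* **The critical exponent.** For $q>0$ let
$$
\beta(q)=\limsup_{k\to\infty}\frac1k\log\sum_{Q\in\mathcal D_k}\nu(Q)^q,\qquad
\tau_r(q)=\limsup_{k\to\infty}\frac1k\log\sum_{Q\in\mathcal D_k}J_r(Q)^q,
$$
and let $q_r=\inf\{q>0:\tau_r(q)<0\}$.

* **The partition entropies.** Let $M_r(x)$ be the least number of cubes in a partition of $(0,1]^d$ into cubes with $J_r(Q)<1/x$. Let $\underline h_r$ and $\overline h_r$ be the lower and upper limits of $\log M_r(x)/\log x$ as $x\to\infty$. Put $\underline h_r^*=\lim_{\varepsilon\downarrow0}\underline h_{r-\varepsilon}$. This last quantity is the one called $\underline h_r$ in [KN1].

* **The coarse multifractal dimensions.** With $N_r(\alpha,k)=\#\{Q\in\mathcal D_k:J_r(Q)\ge2^{-\alpha k}\}$, let
$$
\underline F_r=\sup_{\alpha>0}\liminf_{k\to\infty}\frac{\log^+N_r(\alpha,k)}{\alpha k},\qquad
\overline F_r=\sup_{\alpha>0}\limsup_{k\to\infty}\frac{\log^+N_r(\alpha,k)}{\alpha k}.
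$$

Finally, write $\Phi_r(h)=rh/(1-h)$.

### The known theorem

**Theorem 1** (Kesseböhmer–Niemann [KN1, Theorem 1.5]).

1. *If $r>0$, then*
$$\Phi_r(\underline F_r)\le\underline D_r\le\Phi_r(\underline h^*_r)\le\Phi_r(\overline h_r)=\overline D_r=\Phi_r(q_r)=\Phi_r(\overline F_r).$$
2. *If $-\dim_\infty\nu<r<0$, then $\underline D_r=\Phi_r(\overline h_r)=\Phi_r(q_r)=\Phi_r(\overline F_r)$. If moreover $\underline F_r>1$, then*
$$\Phi_r(\overline h_r)\le\Phi_r(\underline h^*_r)\le\overline D_r\le\Phi_r(\underline F_r).$$
3. *If $\dim_\infty\nu>0$ and $r\mapsto q_r$ is differentiable at $0$, then $\beta$ is differentiable at $1$ and $D_0=-\beta'(1)=\dim_H\nu$.*

The existing proof is spread over several papers.

* Part 1 is quoted from Kesseböhmer, Niemann and Zhu [KNZ].
* Part 2 rests on the theory of adaptive partitions and its dual optimization problem in [KN2]. It also uses a Whitney-type decomposition around the set $A$, two counting lemmas, a perturbation of the order from $r$ to $r-\varepsilon$, and four separate limit computations.
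* Part 3 uses parts 1 and 2 and results of Zhu [Z] and Heurteaux [H].

The later paper [KN3] gives exact formulas for both dimensions at order zero. For nonzero orders it relies on [KNZ, KN1].

### What is new

We prove all of Theorem 1 from the definitions. Parts 1 and 2 are obtained in the following stronger form.

**Theorem 2.** *Let $r>-\dim_\infty\nu$ and $r\ne0$.*

**(a)** *If $r>0$, then $\overline h_r<1$ and*
$$\underline D_r=\Phi_r(\underline h_r),\qquad \overline D_r=\Phi_r(\overline h_r).$$
*If $r<0$, then $\underline h_r>1$ and*
$$\underline D_r=\Phi_r(\overline h_r),\qquad \overline D_r=\Phi_r(\underline h_r).$$

**(b)** $\ \underline F_r\le\underline h_r=\underline h_r^*\le\overline h_r=q_r=\overline F_r<\infty$.

The function $\Phi_r$ increases on $[0,1)$ when $r>0$ and decreases on $(1,\infty)$ when $r<0$. So Theorem 2 immediately gives parts 1 and 2 of Theorem 1. Part 3 is proved in Section 5.

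To my knowledge, the equalities $\underline D_r=\Phi_r(\underline h_r)$ for $r>0$ and $\overline D_r=\Phi_r(\underline h_r)$ for $r<0$ are new. Theorem 1 has one inequality in each case, the second under the hypothesis $\underline F_r>1$. In particular, for $r\neq0$ in the stated range, $D_r$ exists if and only if $\underline h_r=\overline h_r$.

The simplification comes from allowing logarithmic losses, which do not affect dimensions. The cubes with $w_r(Q)\ge1/x$ occupy only $O(\log x)$ levels, so a single level accounts for $M_r(x)$ up to logarithmic factors. On a single level, the only geometry needed is that $n$ points are near at most $3^dn$ cubes. One estimate (Lemma 4) and one passage to the limit then give both dimensions for both signs of $r$. The dual problem, the Whitney-type decomposition and its counting lemmas are not needed. The order $r-\varepsilon$ appears only to check that $\underline h_r^*=\underline h_r$.

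Several ingredients are known, and we reprove them where they occur. Adaptive dyadic partitions go back to Birman and Solomjak [BS]. Placing one point in each cube and counting nearby cubes are standard devices in quantization; compare [KNZ, KN1]. The logarithmic bound on the depth is used at order zero in [KN3]. Theorem 2(b), apart from $\underline h_r=\underline h_r^*$, is in [KN2]. The identity $\beta(q_r)=rq_r$ for negative $r$ is in [KN3]. The identification of $\dim_H\nu$ with $-\beta'(1)$ is due to Ngai [N] and Heurteaux (see [H]).

## 2. The basic estimate

Fix $r>-\dim_\infty\nu$. We drop the subscript $r$ when no confusion can arise. Choose $0<\delta<r+\dim_\infty\nu$. Then $\nu(Q)\le|Q|^{\delta-r}$ for all small cubes, so there is $C_0\ge1$ with
$$
w(Q)\le J(Q)\le C_0|Q|^\delta\qquad\text{for all cubes }Q. \tag{1}
$$

Given $x\ge2$, call $Q$ *heavy* if $w(Q)\ge1/x$, and *light* otherwise. The unit cube is heavy, and $J(Q)\ge 1/x$ means that $Q$ contains a heavy cube.

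Let $L=L(x)$ be the least integer with $C_02^{-\delta L}<1/x$. Then $1\le L=O(\log x)$, and by (1) all heavy cubes have level less than $L$. In particular $M(x)\le\#\mathcal D_L=2^{dL}$, so $\overline h<\infty$.

Let $K(x)$ be the largest number of heavy cubes on a single level.

**Lemma 3.** *For all $x\ge2$ and $k\geq 0$,*
$$
\#\{Q\in\mathcal D_k:J(Q)\ge1/x\}\ \le\ M(x)\ \le\ 2^dL^2K(x).
$$

*Proof.* Consider a partition into cubes with $J<1/x$. A cube with $J\ge1/x$ cannot lie inside a member of this partition, so it contains a member. Disjoint cubes contain different members, which gives the first inequality.

There are at most $LK(x)$ heavy cubes, and each lies in at most $L$ cubes, itself included. So at most $L^2K(x)$ cubes have $J\ge1/x$. Start from the unit cube and keep splitting every such cube into its $2^d$ children. This ends with a partition into at most $2^dL^2K(x)$ cubes, all with $J<1/x$. ∎

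Now let $r\ne0$. Put $I(A)=\int\operatorname{dist}(y,A)^r\,d\nu(y)$ and $V_n=e_{n,r}^{\,r}$. Thus $V_n$ is the infimum of $I(A)$ over $1\le\#A\le n$ when $r>0$, and the supremum when $r<0$.

**Lemma 4.** *There is a constant $C$ such that, for all $x\ge2$ and $n\ge1$:*

(i) *if $K(x)\ge4^dn$, then $V_n\ge n/x$;*

(ii) *if $M(x)\le n$, then $V_n\le CL\,n/x$.*

*Proof.* Say that $Q$ is *near* $A$ if $\operatorname{dist}(y,A)\le|Q|$ for some $y\in Q$. A closed ball of radius $2^{-k}$ meets at most $3^d$ cubes of level $k$. Hence
$$
\text{if }\#A\le n,\text{ each level contains at most }3^dn\text{ cubes near }A. \tag{2}
$$

(i) Fix a level with at least $4^dn$ heavy cubes. If $r>0$, let $A$ be any set of at most $n$ points. By (2), at least $n$ of these heavy cubes are not near $A$. If $r<0$, take any $n$ of the heavy cubes and let $A$ consist of one point from each.

In both cases $\operatorname{dist}(y,A)^r\ge|Q|^r$ throughout each of $n$ disjoint heavy cubes $Q$. Therefore $I(A)\ge n/x$. This holds for every $A$ when $r>0$ and for some $A$ when $r<0$, so $V_n\ge n/x$.

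(ii) Take a partition $P$ into at most $n$ cubes with $J<1/x$. Every cube contained in a member of $P$ is light. Let $\rho(y)$ be the side of the member containing $y$. Then
$$
\int\rho^r\,d\nu=\sum_{Q\in P}w(Q)\le n/x .
$$
If $r>0$, let $A$ consist of one point from each member of $P$. Then $\operatorname{dist}(y,A)\le\rho(y)$, so $V_n\le n/x$.

If $r<0$, let $A$ be any set of at most $n$ points. By (1), $\nu$ has no atoms, so we need only consider $y\notin A$.

* If $\operatorname{dist}(y,A)>\rho(y)$, then $\operatorname{dist}(y,A)^r\le\rho(y)^r$.
* Otherwise, let $Q$ be the smallest cube containing $y$ with $|Q|\ge\operatorname{dist}(y,A)$. It is near $A$, and it is light because $|Q|\le\rho(y)$. By minimality $\operatorname{dist}(y,A)>|Q|/2$, so $\operatorname{dist}(y,A)^r\le2^{-r}|Q|^r$.

Integrating, and using (2) and (1), we get
$$
I(A)\le\frac nx+2^{-r}\sum_{Q\text{ light, near }A}w(Q)
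\le\frac nx+2^{-r}3^dn\Big(\sum_{k=0}^{L-1}\frac1x+\sum_{k\ge L}C_02^{-\delta k}\Big).
$$
By the choice of $L$, the last sum is at most $x^{-1}/(1-2^{-\delta})$. This proves (ii). ∎

## 3. Proof of Theorem 2(a)

Since $M$ is nondecreasing, the limits defining $\underline h$ and $\overline h$ may be taken along any increasing sequence $x_n\to\infty$ with $\log x_{n+1}/\log x_n\to1$. In particular, for $s>0$,
$$
\liminf_{n\to\infty}\frac{\log M(n^s)}{\log n}=s\underline h,\qquad 
\limsup_{n\to\infty}\frac{\log M(n^s)}{\log n}=s\overline h. \tag{3}
$$
Put
$$
b_n=\frac{\log(n/V_n)}{\log n}=1+r\,\frac{-\log e_{n,r}}{\log n},
$$
with $b_n=\infty$ if $V_n=0$. Fix $s>0$ and apply Lemmas 3 and 4 with $x=n^s$, for $n$ large. Since $L=O(\log n)$, they give
$$
\begin{aligned}
M(n^s)\le n\quad&\Longrightarrow\quad b_n\ge s-o(1),\\
M(n^s)\ge8^dL^2n\quad&\Longrightarrow\quad b_n\le s .
\end{aligned}
$$
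By (3), the first hypothesis holds for all large $n$ if $s\overline h<1$, and for infinitely many $n$ if $s\underline h<1$. The second holds for all large $n$ if $s\underline h>1$, and for infinitely many $n$ if $s\overline h>1$. As $s>0$ is arbitrary,
$$
\liminf_{n\to\infty} b_n=1/\overline h,\qquad\limsup_{n\to\infty} b_n=1/\underline h,
$$
where $1/0=\infty$. By the definition of $b_n$, for $r>0$ this says
$$
\frac1{\overline h}=1+\frac r{\overline D_r},\qquad \frac1{\underline h}=1+\frac r{\underline D_r}.
$$
For $r<0$ it says the same with $\underline D_r$ and $\overline D_r$ interchanged. Both dimensions lie in $[0,d]$, so $\overline h<1$ when $r>0$, and $\underline h>1$ when $r<0$. Solving for the dimensions gives (a). ∎

## 4. Proof of Theorem 2(b)

**$\underline F\le\underline h$ and $\overline F\le\overline h$.** Lemma 3 gives $N(\alpha,k)\le M(2^{\alpha k})$ for large $k$. Compute $\underline h$ and $\overline h$ along the sequence $x_k=2^{\alpha k}$.

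**$\overline h\le q_r$.** Suppose $\tau_r(q)<0$. Then the sum $S=\sum_QJ(Q)^q$ over all cubes is finite, and $K(x)\le Sx^q$. Lemma 3 gives $M(x)\le2^dL^2Sx^q$, so $\overline h\le q$.

**$q_r\le\overline F$.** Let $q>\overline F$ and choose $\lambda>1$ with $\lambda\overline F<q$. Put $\alpha_j=\lambda^j\delta/2$ and fix $m\geq1$ with $q\alpha_m>d$. By (1), for large $k$ every $Q\in\mathcal D_k$ has $J(Q)<2^{-\alpha_0k}$. Sorting these cubes by the position of $J(Q)$ among the numbers $2^{-\alpha_jk}$ gives
$$
\sum_{Q\in\mathcal D_k}J(Q)^q\le2^{(d-q\alpha_m)k}+\sum_{j=1}^mN(\alpha_j,k)\,2^{-q\alpha_{j-1}k}.
$$
Here $N(\alpha_j,k)\le2^{(\alpha_j\overline F+o(1))k}$ and $\alpha_j\overline F<q\alpha_{j-1}$. So each of the $m+1$ terms decays exponentially in $k$. Hence $\tau_r(q)<0$ and $q_r\le q$.

**$\underline h_r^*=\underline h_r$.** Let $0<\varepsilon<\delta$ and $\theta=\varepsilon/\delta$. By (1),
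$$
w_r(Q)\le w_{r-\varepsilon}(Q)=w_r(Q)^{1-\theta}\big(w_r(Q)|Q|^{-\delta}\big)^\theta\le C_0\,w_r(Q)^{1-\theta}.
$$
Thus $J_r\le J_{r-\varepsilon}\le C_0J_r^{1-\theta}$, and so
$$
M_r(x)\le M_{r-\varepsilon}(x)\le M_r\big((C_0x)^{1/(1-\theta)}\big).
$$
It follows that $\underline h_r\le\underline h_{r-\varepsilon}\le\underline h_r/(1-\theta)$. Let $\varepsilon\downarrow0$. ∎

This completes the proof of Theorem 2, and of parts 1 and 2 of Theorem 1.

## 5. Proof of Theorem 1, part 3

Assume that $\dim_\infty\nu>0$ and that $r\mapsto q_r$ has derivative $c$ at $0$. The function $\beta$ is finite on $(0,\infty)$ and convex by Hölder's inequality. It is therefore continuous and has one-sided derivatives there.

**The exponent $q_r$ in terms of $\beta$.** Let $r>-\dim_\infty\nu$ and $q>0$. The sums $S_k=\sum_{Q\in\mathcal D_k}w_r(Q)^q$ satisfy $\limsup_k\frac1k\log S_k=\beta(q)-rq$, and
$$
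S_k\le\sum_{Q\in\mathcal D_k}J_r(Q)^q\le\sum_{j\ge k}S_j .
$$
The tails of an exponentially decaying series decay exponentially. So $\tau_r(q)<0$ if and only if $\beta(q)<rq$, and
$$
q_r=\inf\{q>0:\beta(q)<rq\}.
$$
By continuity, $\beta(q_r)=rq_r$ whenever $q_r>0$.

For $q\le1$ we have $\beta(q)\ge\beta(1)=0$. For $q>1$, inequality (1) with $r=0$ gives $\beta(q)\le-\delta(q-1)<0$. Hence $q_0=1$, and $q_r\to1$ as $r\to0$.

**Differentiability of $\beta$.** By Theorem 2, $q_r<1$ for $r>0$ and $q_r>1$ for $r<0$. Moreover, for small $r\ne0$,
$$
R(r):=\frac{\beta(q_r)}{1-q_r}=\frac{rq_r}{1-q_r}=
\begin{cases}\overline D_r,&r>0,\\ \underline D_r,&r<0.\end{cases}
$$
Since $(1-q_r)/r\to-c$ and $0\le R(r)\le d$, we have $c\ne0$, and $R(r)\to D:=-1/c>0$ as $r\to0$. Now $-R(r)$ is a difference quotient of $\beta$ at $1$, taken on the left for $r>0$ and on the right for $r<0$. Both one-sided derivatives therefore equal $-D$, so $\beta'(1)=-D$.

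**The quantization dimension.** For small $r>0$, Jensen's inequality gives $e_{n,-r}\le e_{n,0}\le e_{n,r}$. Hence
$$
R(-r)=\underline D_{-r}\le\underline D_0\le\overline D_0\le\overline D_r=R(r).
$$
Letting $r\downarrow0$ gives $D_0=D$.

**The Hausdorff dimension.** Let $s>0$ with $s\ne D$. Since $\beta'(1)=-D$, there is $q$ near $1$ with $\beta(q)<s(1-q)$, where $q<1$ if $s>D$ and $q>1$ if $s<D$. Write $Q_k(y)$ for the cube of level $k$ containing $y$. Then
$$
\int\sum_k\big(2^{ks}\nu(Q_k(y))\big)^{q-1}\,d\nu(y)=\sum_k2^{ks(q-1)}\sum_{Q\in\mathcal D_k}\nu(Q)^q<\infty .
$$
So $\big(2^{ks}\nu(Q_k(y))\big)^{q-1}\to0$ for $\nu$-almost every $y$.

If $s>D$, there are $k_0$ and a set of positive measure on which $\nu(Q_k(y))\ge2^{-ks}$ for all $k\ge k_0$. For each such $k$, this set is covered by at most $2^{ks}$ cubes of level $k$. Hence $\dim_H\nu\le s$.

If $s<D$, every Borel set of positive measure has a subset $E$ of positive measure on which $\nu(Q_k(y))\le2^{-ks}$ for all $k$ beyond some $k_0$. A set of diameter at most $2^{-k}$ meets at most $3^d$ cubes of level $k$. So $\nu(E\cap U)\le3^d(2\operatorname{diam}U)^s$ for all Borel sets $U$ of small diameter. Summing over a cover of $E$ shows that $E$ has positive $s$-dimensional Hausdorff measure. Hence $\dim_H\nu\ge s$.

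Therefore $\dim_H\nu=D$, and Theorem 1 is proved. ∎
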